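\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Pont}{\operatorname{Pont}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Independence of MMM-classes]{Independence of generalized MMM-classes
via products and circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebert's theorem states that the generalized Morita-Miller-Mumford classes
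are algebraically independent, except that those of the Hirzebruch
$\cL$-class vanish in odd fibre dimension. We give a short argument that
proves the even-dimensional and holomorphic cases and reduces all odd
dimensions to dimension five. In dimension five the original proof rests on
an incorrect statement about $\cp^2$-bundles. We replace it by an argument
with circle actions and period polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Consider a smooth fibre bundle $f:E\to B$ with closed $n$-dimensional fibres
and oriented vertical tangent bundle $T_vE$. A class $c\in H^*(BSO(n))$
determines the \emph{generalized Morita-Miller-Mumford class}, or MMM-class,
\[
\kappa_E(c):=f_!(c(T_vE))\in H^{*-n}(B).
\]
Write $\sigma^{-n}H^*(BSO(n))$ for the span of the classes of degree greater
than $n$, with degrees lowered by $n$. Let $\cB_n$ be the disjoint union of
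the spaces $B\Diff^+(M)$ over the diffeomorphism types of closed oriented
$n$-manifolds, and let $\cB_n^0$ be the part where $M$ is connected. The
universal bundles give a linear map and an algebra map
\begin{align*}
\kappa^{n,0}&:\sigma^{-n}H^*(BSO(n))\to H^*(\cB_n^0),\\
\Lambda\kappa^n&:\Lambda\sigma^{-n}H^*(BSO(n))\to H^*(\cB_n),
\end{align*}
where $\Lambda$ denotes the free graded-commutative algebra. We prove the
following three theorems, which are the main results of Ebert's paper
\cite{Eb}.

\begin{mainthm}\label{main1}
\begin{enumerate}
\item If $n$ is even, then $\kappa^{n,0}$ is injective.
\item If $n$ is odd, then $\ker\kappa^{n,0}$ is spanned by the Hirzebruch
classes $\cL_{4d}\in H^{4d}(BSO(n))$ with $4d>n$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{main2}
The map $\Lambda\kappa^n$ is injective for even $n$. For odd $n$, its kernel
is the ideal generated by the $\cL_{4d}$ with $4d>n$.
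\end{mainthm}

By a holomorphic fibre bundle we mean a proper holomorphic submersion. Its
MMM-classes are formed with the Chern classes of $T_vE$.

\begin{mainthm}\label{main3}
Every nonzero element of $\Lambda\sigma^{-2m}H^*(BU(m))$ is nonzero on some
holomorphic fibre bundle of complex fibre dimension $m$. The base can be
chosen to be a smooth projective variety, or an open complex manifold.
\end{mainthm}

The proof in \cite{Eb} is an induction on $n$ by means of product bundles.
It needs an analysis of the symmetric polynomials that products fail to
detect, computations for all $\cp^m$, the transgression in free loop spaces,
and the Barratt-Priddy-Quillen theorem. For even $n\neq4$, Galatius and
Randal-Williams \cite{GRW} gave a second proof, and a stronger result, from
their higher-dimensional Madsen-Weiss theorem.

We keep Ebert's idea of using products, but work in the ring $H_*(BSO)$, as
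in Thom's computation of rational bordism \cite{Thom}. Besides surface
bundles, one then needs a single $\cp^2$-bundle over a torus in each degree.
Moving circles from the base into the fibre is an elementary form of Ebert's
loop space construction. Algebraic independence follows from the K\"unneth
theorem. These arguments are in sections \ref{induction}, \ref{algebraic}
and \ref{holomorphic}, and take about two pages.

In odd dimensions, both inductions begin at $n=5$, and here a repair is
needed. Theorem 2.9 of \cite{Eb} asserts that the only polynomials in
Pontrjagin classes whose MMM-classes vanish on the $\cp^2$-bundle over
$BSU(3)$ are the linear combinations of Hirzebruch classes. But the
polynomials of degree $24$ form a space of dimension $4$, while
$H^{20}(BSU(3))$ has dimension $2$. So the kernel in that degree has
dimension at least $2$.\footnote{The proof in \cite{Eb} treats three
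quadratic forms $z_1,z_2,z_3$ as independent variables, although
$z_1z_2+z_2z_3+z_3z_1=0$. All our references are to the arXiv version; we
have not compared the journal version.} The extra relations appear in work
of Baraglia \cite{Bar}, who shows that they hold for all simply connected
definite $4$-manifolds.

We know of no other proof of the five-dimensional case, and give one in
sections \ref{circle} and \ref{period}. It is the longest part of this
paper, and it is longer than the faulty computation that it replaces. It
uses three standard results that do not occur in \cite{Eb}: Kreck's stable
classification of $4$-manifolds, Bykovski\u{\i}'s presentation of the
Steinberg module, and the Eichler-Shimura isomorphism. Each is stated where
it is used.

\subsection{Notations and conventions}
Homology and cohomology are rational unless stated otherwise. For $n=2m$ or
$2m+1$, the subring $\Pont^*(n)\subset H^*(BSO(n))$ generated by the
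Pontrjagin classes is identified with the ring of symmetric polynomials in
$x_1^2,\dots,x_m^2$, where $x_i$ has cohomological degree $2$. Thus
$\cL=\prod_i x_i\coth x_i$. Every even power of $x$ has a nonzero
coefficient in $x\coth x$, because the Bernoulli numbers $B_{2i}$ are
nonzero. A bar over a manifold reverses its orientation.

\section{Outline of the proof}\label{outline}

We take two earlier theorems for granted. Both are also quoted in \cite{Eb}.

\begin{thm}[\cite{EbV}]\label{vanishing}
If $n$ is odd, then $\kappa_E(\cL_{4d})=0$ for every smooth oriented bundle
$E$ with closed $n$-dimensional fibres.
\end{thm}

\begin{thm}[Miller \cite{Mil}, Morita \cite{Mor}]\label{surfaces}
For each $i\geq1$ there is a bundle $E$ of connected surfaces with
$\kappa_E(\chi^i)\neq0$, where $\chi$ is the Euler class. It can be chosen
holomorphic, over a smooth projective variety.
\end{thm}

The cases $n=0,1$ of Theorem \ref{main1} say nothing. The case $n=3$ is
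Theorem \ref{vanishing}, since $\cL_{4d}$ spans $H^{4d}(BSO(3))$.

The Euler class is disposed of as in \cite{Eb}. Every class in
$H^*(BSO(2m))$ has the form $c_0+\chi c_1$ with $c_0,c_1\in\Pont^*(2m)$. On
the unit sphere bundle over $BSO(2m+1)$, the vertical Pontrjagin classes come
from the base and $\chi$ has fibre integral $2$. So the MMM-class of
$c_0+\chi c_1$ is $2c_1$. Hence $\ker\kappa^{n,0}\subset\Pont^*(n)$ for all
$n$. In section \ref{induction} we prove:

\begin{prop}\label{step}
Theorem \ref{main1} holds for all even $n$. If it holds for $n=5$, then it
holds for all odd $n$.
\end{prop}

For $n=5$, a class $c\in H^{4d}(BSO(5))$ is a polynomial $c(x,y)$ of degree
$2d$. By localization, it vanishes on the $\cp^2$-bundle over $BSU(3)$
exactly when $g=c/xy$ satisfies
\begin{equation}\label{threeterm}
g(x,y)=g(x,x+y)+g(x+y,y).
\end{equation}
This is the equation of the odd period functions of modular forms of weight
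$2d$. The Eisenstein series gives $\cL_{4d}$, and the cusp forms give the
relations overlooked in \cite{Eb}. We exclude the cusp forms by adding a
third variable. Put
\[
\Delta G(x,y,z):=G(x,y,z)-G(x,x+y,z)-G(x+y,y,z).
\]
Call $c$ \emph{extendable} if there is a polynomial
$C(x,y,z)\in\Pont^{4d}(6)$ such that $C(x,y,0)=c(x,y)$ and $\Delta(C/xyz)$
is a scalar multiple of $z^{2d-3}$.

\begin{prop}\label{geometry}
Let $d\geq2$. Every $c\in H^{4d}(BSO(5))$ with $\kappa^{5,0}(c)=0$ is
extendable.
\end{prop}

\begin{prop}\label{algebra}
Let $d\geq2$. Every extendable $c\in H^{4d}(BSO(5))$ is a multiple of
$\cL_{4d}$.
\end{prop}

These are proved in sections \ref{circle} and \ref{period}. With Theorem
\ref{vanishing} they settle $n=5$, and Proposition \ref{step} then gives
Theorem \ref{main1}.

\section{The induction step}\label{induction}

Under Whitney sum, $H_*(BSO)=\bQ[b_1,b_2,\dots]$, where $b_d$ comes from the
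class in $H_{4d}(BSO(2))$ dual to $x_1^{2d}$. For a partition $\lambda$ of
$|\lambda|$ with $\ell(\lambda)$ parts, put $b_\lambda=\prod_i b_{\lambda_i}$
and call $\ell(\lambda)$ its length. The $b_\lambda$ are dual to the monomial
symmetric functions. So for $n=2m$ or $2m+1$, the graded dual of
$\Pont^*(n)$ is the span $F_m$ of the monomials of length at most $m$.

Let $E\to B$ be a bundle with connected $n$-dimensional fibres over a closed
oriented manifold, possibly a point. The classifying map of $T_vE$ sends the
fundamental class of $E$ to a class $[E]\in F_m$, and
$\langle c,[E]\rangle=\langle\kappa_E(c),[B]\rangle$. Let $A_n\subset F_m$ be
the span of all these classes. Rational homology is spanned by closed
oriented manifolds \cite{Thom}. Hence, in degrees greater than $n$,
\emph{the kernel of $\kappa^{n,0}$ is the annihilator of $A_n$ in
$\Pont^*(n)$}. Product bundles and Theorem \ref{surfaces} give
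\begin{equation}\label{products}
A_n\cdot A_{n'}\subset A_{n+n'},\qquad b_d\in A_2 .
\end{equation}

\begin{lem}\label{torus}
For each $d\geq1$ there is an element
$e_d=b_d+(\text{terms of length }2)$ that lies in $A_n$ for all
$4\leq n\leq4d$.
\end{lem}

\begin{proof}
Choose a line bundle $L$ on the torus $T^{4d-4}$ whose first Chern class $t$
satisfies $t^{2d-2}\neq0$, and let $E=\bP(L^{-1}\oplus\bC\oplus L)$. The
structure group is a circle. It acts on $\cp^2$ with three fixed points, of
weights $(1,2)$, $(-1,1)$ and $(-2,-1)$. The localization formula \cite{AB}
gives
\[
\kappa_E(x_1^{2d}+x_2^{2d})
=\Bigl(\frac{1+4^d}{2}-2+\frac{1+4^d}{2}\Bigr)t^{2d-2}
=(4^d-1)\,t^{2d-2}\neq0 .
\]
So $b_d$ occurs in $[E]\in F_2$, and we let $e_d$ be the appropriate multiple
of $[E]$. Composing with a projection $T^{4d-4}\to T^{4d-n}$ makes $E$ a
bundle with connected $n$-dimensional fibres. This adds a trivial summand to
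$T_vE$ and so does not change $[E]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
For even $n$ it suffices to show that
\begin{equation}\label{even}
b_\lambda\in A_{2m}\quad\text{whenever}\quad\ell(\lambda)\leq m\leq2|\lambda|.
\end{equation}
This is trivial for the empty partition, and we use induction on
$|\lambda|$. If $\ell(\lambda)\geq2$, write $m=\sum m_i$ with
$1\leq m_i\leq2\lambda_i$, and multiply the elements
$b_{\lambda_i}\in A_{2m_i}$. If $\lambda=(d)$ and $m=1$, use
\eqref{products}. If $\lambda=(d)$ and $m\geq2$, then $A_{2m}$ contains $e_d$
and, as just shown, the terms of length $2$ in $e_d$. So it contains $b_d$.

Now let $n=2m+1\geq5$ and $4d>n$, and assume the case $n=5$. By Theorem
\ref{vanishing}, it suffices to show that $F_m/A_n$ has dimension at most one
in degree $4d$.

Suppose that $|\lambda|=d$ and $\ell(\lambda)<\min(m,d)$. Then
$b_\lambda=b_ib_\mu$ with $i\geq2$. Since $2\ell(\mu)+4\leq n\leq4i+4|\mu|$,
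we can write $n=n'+2m'$ with $4\leq n'\leq4i$ and
$\ell(\mu)\leq m'\leq2|\mu|$. Then $e_ib_\mu\in A_n$ by Lemma \ref{torus} and
\eqref{even}. So $b_\lambda$ is congruent modulo $A_n$ to a combination of
monomials of length $\ell(\lambda)+1$. The quotient is therefore spanned by
the monomials of length $\min(m,d)$.

If $d\leq m$, the only such monomial is $b_1^d$. Let $d>m$. By assumption,
$A_5$ is the kernel of $\cL$ on $F_2$ in degrees at least $8$, and $\cL$ is
nonzero on every monomial. So $b_ib_j$ is a multiple of $b_{i+j-1}b_1$ modulo
$A_5$. Multiply this congruence by a monomial of length $m-2$, which lies in
$A_{n-5}$ by \eqref{even}. Repeating this, we find that every monomial of
length $m$ is a multiple of $b_{d-m+1}b_1^{m-1}$ modulo $A_n$.
\end{proof}

\section{Circle actions on $5$-manifolds}\label{circle}

This section proves Proposition \ref{geometry}. Fix $c\in H^{4d}(BSO(5))$
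with $\kappa^{5,0}(c)=0$, choose a lift $\tilde c\in H^{4d}(BSO)$, and put
$\delta=2d-3\geq1$.

The vanishing of $\kappa^{5,0}(c)$ yields a secondary invariant $\Phi$ of
circle actions, modelled on the invariant that Atiyah and Singer derive from
the signature \cite[\S7]{AS}. If $\Phi$ were additive, its values on the
linear actions on $S^5$ would give the function $C/xyz$. We show instead that
$\Phi$ has finite type, in the sense familiar from Vassiliev invariants, and
obtain additivity by taking a logarithm.

\subsection*{The secondary invariant}
The fibrewise Pontrjagin-Thom construction and the class $\tilde c$ give a
map
\[
\cB_5^0\to\Omega^{\infty+5}MSO\to K(\bQ,2\delta+1)
\]
that represents $\kappa^{5,0}(c)$. Fix a nullhomotopy of it. Let $E\to B$ be
a bundle of compact oriented $6$-manifolds with connected boundary. Its
fibrewise boundary is classified by a map $B\to\cB_5^0$, and the
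Pontrjagin-Thom construction on $E$ is a second nullhomotopy of the composite
$B\to K(\bQ,2\delta+1)$. The difference of the two nullhomotopies is a class
$\eta(E)\in H^{2\delta}(B)$, natural under pullback. If $E$ and $E'$ have the
same fibrewise boundary, the fixed nullhomotopy cancels, and
\begin{equation}\label{glue}
\eta(E)-\eta(E')=\kappa_{E\cup\bar E'}(\tilde c).
\end{equation}

Let the circle act on such a $6$-manifold $W$, with no fixed points on
$M=\partial W$. The Borel construction gives a number
$\eta(W)\in H^{2\delta}(BS^1)=\bQ$. Let $\loc(W)$ be the sum of the
contributions of the fixed components to the localization formula for
$\tilde c$. An isolated fixed point with weights $(x,y,z)$ contributes
$\tilde c(x,y,z)/xyz$. By \eqref{glue} and the localization formula,
\[
\Phi(M):=\loc(W)-\eta(W)
\]
depends only on the oriented $S^1$-manifold $M$.

\subsection*{Fibre sums}
Let $M$ and $M'$ be closed connected oriented $5$-manifolds with effective
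circle actions. Remove from each an invariant tube $S^1\times D^4$ around a
free orbit, and glue by a reflection of $D^4$. We write $MM'$ for the result.
On orbit spaces this is the connected sum. The free part of the orbit space
is connected, so the product is well defined, commutative and associative up
to equivariant diffeomorphism, with unit $S^1\times S^4$. If $M=\partial W$
and $M'=\partial W'$, then $MM'$ bounds $W\cup_{S^1\times D^4}W'$.

Let $\cS$ be the monoid generated by the following manifolds.
\begin{itemize}
\item $S_\xi$ is the sphere $S^5=\partial D^6$ with weights $\xi=(x,y,z)$,
where $x,y,z$ are nonzero integers with greatest common divisor $1$. It is
symmetric in the weights, and changing one sign reverses the orientation.
\item $O_j$ is $S^3\times S^2$, with the Hopf action on $S^3$ and rotation
with speed $j$ on $S^2$. It is the pullback of the Hopf bundle to the
oriented $S^2$-bundle over $S^2$ with $w_2=j$. So it depends only on $j$
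modulo $2$.
\item $Y$ is $S^1\times S^2\times S^2$, with the action on the first factor.
\end{itemize}
Put $Z=O_0O_1Y$, and extend $\Phi$ linearly to the monoid algebra $\bQ[\cS]$.
Call $M,M'\in\cS$ \emph{similar} if they are the boundaries of two circle
actions on the same oriented $6$-manifold $V$, and these actions agree near
some free orbit in $\partial V$. Let $I\subset\bQ[\cS]$ be the ideal
generated by the differences of similar elements.

\begin{lem}\label{finitetype}
\begin{enumerate}
\item $\Phi(I^{\delta+1})=0$.
\item $S_\xi^2-O_{x+y+z}\in I$ for all $\xi=(x,y,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\rho,\rho'$ be two actions on $V$ as above, and let the circle
rotate $S^2=D_+\cup D_-$. Give $D_+\times V$ and $D_-\times V$ the diagonal
actions formed with $\rho$ and $\rho'$. The clutching map
$(w,v)\mapsto(w,\rho'(w)\rho(w)^{-1}v)$, for $w\in S^1$, is equivariant, and
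it is the identity near the common orbit. We obtain an equivariant $V$-bundle
over $S^2$ that is trivial near this orbit and has the actions $\rho$ and
$\rho'$ over the poles.

Consider $M\prod_{i=0}^{\delta}(M_i-M_i')$, where $M=\partial W$ and $M_i$ is
similar to $M_i'$. Pull back the $\delta+1$ bundles just constructed along
the projections of $(S^2)^{\delta+1}$. Attach them, along disjoint tubes, to
the trivial bundle with fibre $W$. The resulting equivariant bundle has a
class $\eta\in H^{2\delta}_{S^1}((S^2)^{\delta+1})$, whose integral over
$(S^2)^{\delta+1}$ vanishes for degree reasons. By localization, the
alternating sum of $\eta$ over the fibres at the $2^{\delta+1}$ fixed points
is zero. The alternating sum of $\loc$ is zero too, because $\loc$ is
additive and $\delta+1\geq2$.

(2) Let $V$ be $D^6$ or $D^4\times S^2$. Then $\partial V$ is a simply
connected spin $5$-manifold. So an orientation-preserving embedding
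$S^1\times D^4\to\partial V$ is determined up to isotopy by its class in the
fundamental group $\bZ/2$ of the oriented frame bundle of $V$. For an
invariant tube, this is the class of any orbit in the frame bundle. It
therefore equals the sum of the weights at a fixed point, modulo $2$. By
isotopy extension and uniqueness of collars, two effective actions on $V$ of
the same parity agree near a free boundary orbit after conjugation.

With $V=D^6$, this shows that $S_\xi$ is similar to $S_{-\xi}=\bar S_\xi$.
Next, $S_\xi\bar S_\xi$ bounds the double of $D^6$ along a tube in $S^5$.
Circles in $S^5$ are unknotted, so this double is $D^4\times S^2$. It has a
fixed point with weights $\xi$. On the other hand, $O_j$ bounds
$D^4\times S^2$ with a fixed point of weights $(1,1,j)$. Hence
$S_\xi\bar S_\xi$ is similar to $O_{x+y+z}$.
\end{proof}

\subsection*{The logarithm}
In the ring $R=(\bQ[\cS]/I^{\delta+1})[Z^{-1}]$, put $u_\xi=S_\xi^2/O_s$,
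where $s=x+y+z$. By Lemma \ref{finitetype}, $u_\xi\in1+IR$. Let
$\sum_{i=0}^{\delta}a_iT^i$ be the Taylor polynomial of degree $\delta$ of
$\log T$ at $T=1$. It satisfies $\sum ia_i=1$, and it converts products in
$1+IR$ into sums. For $N\geq\delta$, define
\[
\Psi_N(\xi)=\sum_{i=0}^{\delta}a_i\,
\Phi\bigl(S_\xi^{2i}\,O_s^{N-i}\,O_{s+1}^N\,Y^N\bigr),\qquad
G_N(\xi)=\frac{\Psi_N(\xi)-\Psi_N(-\xi)}{4}.
\]
The manifold in the $i$-th term represents $Z^Nu_\xi^i$. The function $G_N$
is symmetric, and odd in each variable.

\begin{lem}\label{polynomial}
On pairwise coprime triples, $G_N-\tilde c/xyz$ agrees with a polynomial of
degree at most $\delta$ in each variable.
\end{lem}

\begin{proof}
Fix coprime $x,y$. Let $(\theta,\phi)\in T^2$ act
\begin{itemize}
\item on $D^6$ by $(\theta^x,\theta^y,\phi)$;
\item on $S^3\times D^3$ by the Hopf action of $\theta$ and the rotation
$\theta^j\phi$, where $j$ is $x+y$ or $x+y+1$;
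\item on $S^1\times S^2\times D^3$ by $\theta$ on $S^1$ and the rotation
$\phi$ on $D^3$.
\end{itemize}
Restricted to the circle $\phi=\theta^z$, the boundaries are $S_\xi$, $O_s$
or $O_{s+1}$, and $Y$.

Along the fixed set of the $\phi$-circle, each boundary contains arbitrarily
many disjoint tubes $S^1\times D^2\times D^2$ on which $T^2$ acts by
$(\theta,1,\phi)$. Gluing along such tubes gives a $T^2$-manifold $W$,
independent of $z$, whose boundary restricts to
$S_\xi^{2i}O_s^{N-i}O_{s+1}^NY^N$ for every $z\neq0$. The only fixed points
of the restricted action are the centres of the $2i$ discs $D^6$. So
$\loc=2i\,\tilde c(\xi)/xyz$. Its invariant $\eta$ is the value at $(1,z)$ of
the polynomial $\eta(W)\in H^{2\delta}(BT^2)$. By symmetry, it follows that
$G_N-\tilde c/xyz$ is a polynomial of degree at most $\delta$ in any one
variable when the other two are fixed and coprime.

Choose disjoint infinite sets of primes $\Pi_1,\Pi_2,\Pi_3$. By Lagrange
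interpolation, $G_N-\tilde c/xyz$ agrees on $\Pi_1\times\Pi_2\times\Pi_3$
with a polynomial of the required kind. Varying $z$, the two agree whenever
$(x,y)\in\Pi_1\times\Pi_2$. Varying $y$, they agree whenever $x\in\Pi_1$ does
not divide $z$. Varying $x$, they agree whenever $y$ and $z$ are coprime.
\end{proof}

From now on we regard $G_N$ as a rational function.

\subsection*{A relation between linear spheres}
The following is Kreck's stable diffeomorphism theorem \cite[\S4]{Kreck} for
the normal $1$-type $BSO\times\cp^\infty$. The bordism group
$\Omega_4^{SO}(\cp^\infty)\cong\bZ^2$ is detected by the signature and the
square of the degree two class.

\begin{thm}\label{kreck}
Let $X$ and $X'$ be compact oriented simply connected $4$-manifolds with
principal circle bundles, and write $e$ for the Euler classes. Assume that
$(w_2,e):\pi_2\to\bZ/2\oplus\bZ$ is onto for both. Identify the boundaries,
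together with their bundles, and assume that the signature and $e^2$ vanish
on $X\cup\bar X'$. Then the identification of the boundaries extends to a
diffeomorphism
\[
X\,\#\,r(S^2\times S^2)\cong X'\,\#\,r'(S^2\times S^2)
\]
for some $r,r'$, which preserves $e$. Here $e$ is zero on the new summands.
\end{thm}

For positive integers $x,y,z$, put
\[
P(x,y,z)=S_{(x,y,z)}\,S_{(-x,x+y,z)}\,S_{(x+y,-y,z)},\qquad
M=P(x,y,z)\,\overline{P(x,y+z,z)}.
\]
We only use this when $(x,y,z)$ is \emph{admissible}, which means that each
of the six spheres in $M$ has pairwise coprime weights. Admissible triples
are Zariski dense: take $x$ an odd prime, $y$ prime to $x$, and $z$ with
$z\equiv y\bmod x$ and $z\equiv1\bmod y(x+y)$.

\begin{lem}\label{relation}
If $(x,y,z)$ is admissible, then $MZ^N=\bar MZ^N$ in $\cS$ for all large $N$.
\end{lem}

\begin{proof}
The action on each sphere is free away from the three coordinate circles. Let
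$U(w;a,b)$ be an invariant tube around the coordinate circle of weight $w$,
where $a,b$ are the other two weights. It is symmetric in $a,b$ and depends
only on their residues modulo $w$. Changing the sign of one of $w,a,b$
reverses its orientation. Thus six of the nine tubes in $P(x,y,z)$ form pairs
of mirror images:
\begin{gather*}
U(x;y,z),\ U(-x;x+y,z);\qquad U(y;x,z),\ U(-y;x+y,z);\\
U(x+y;-x,z),\ U(x+y;-y,z).
\end{gather*}
The other three have $w=z$ and do not change when $y$ is replaced by $y+z$.
So all tubes of $M$ come in mirror pairs, and $M$ and $\bar M$ contain the
same tubes.

Remove these tubes from $MO_0O_1$ and $\bar MO_0O_1$, and let $X$ and $X'$ be
the orbit spaces. Matching the tubes identifies their boundaries, which are
unions of lens spaces, together with the circle bundles. Both $X$ and $X'$
are connected sums of simply connected manifolds. Sections of the
$S^2$-bundles $O_0/S^1$ and $O_1/S^1$ have $(w_2,e)=(0,1)$ and $(1,1)$.

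The signature and $e^2$ are additive along lens spaces and under connected
sum. The summands $O_j/S^1$ contribute zero to both. The weighted projective
plane $S_{(a,b,w)}/S^1$ has second Betti number $1$ and $e^2=1/abw$. So
$P(x,y,z)$ contributes $1-1-1=-1$ to the signature and
\[
\frac1z\Bigl(\frac1{xy}-\frac1{x(x+y)}-\frac1{(x+y)y}\Bigr)=0
\]
to $e^2$. The same holds for $P(x,y+z,z)$. Hence both invariants vanish on
$X\cup\bar X'$, and Theorem \ref{kreck} applies. We have $r=r'$, since $X$
and $X'$ have the same second Betti number.

The diffeomorphism lifts to the circle bundles. Since
$H^1(\partial X;\bZ)=0$, the lift can be chosen to extend the given one on
the boundary. Putting the tubes back gives $MO_0O_1Y^r=\bar MO_0O_1Y^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geometry}]
Let $(x,y,z)$ be admissible and write $M=S_{\xi_1}\cdots S_{\xi_6}$. By Lemma
\ref{relation}, $\prod u_{\xi_j}=\prod u_{-\xi_j}$ in $R$. Therefore
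\[
\sum_{j=1}^{6}\sum_{i=0}^{\delta}
a_i\bigl(Z^Nu_{\xi_j}^i-Z^Nu_{-\xi_j}^i\bigr)=0 .
\]
Represent the terms by the elements of $\cS$ used to define $\Psi_N$. For
large $N$ the identity then holds already in $\bQ[\cS]/I^{\delta+1}$, and by
Lemma \ref{finitetype} we may apply $\Phi$. This gives $\sum_jG_N(\xi_j)=0$,
that is,
\begin{equation}\label{periodic}
\Delta G_N(x,y,z)=\Delta G_N(x,y+z,z).
\end{equation}

By Lemma \ref{polynomial}, all the $G_N$ lie in one finite-dimensional space
of rational functions. On this space, finitely many of the linear conditions
\eqref{periodic} imply the rest. So one $N$ works for all admissible triples,
and for this $N$, \eqref{periodic} is an identity of rational functions. A
rational function that is periodic in $y$ does not depend on $y$. By
symmetry, $\Delta G_N$ does not depend on $x$ either. The homogeneous
component $C$ of degree $2d$ of the polynomial $xyz\,G_N$ now has the
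required properties.
\end{proof}

\section{Computations with period polynomials}\label{period}

This section proves Proposition \ref{algebra}. Put $k=2d\geq4$. The addition
formula for $\coth$ gives $\Delta(\coth x\coth y\coth z)=-\coth z$, and the
coefficient of $z^{k-3}$ in $\coth z$ is nonzero. After subtracting a
multiple of $\cL_{4d}$ from $C$, we may therefore assume that $G=C/xyz$
satisfies $\Delta G=0$. We must show that
\[
g(y,z):=(xG)|_{x=0}=c(y,z)/yz
\]
is zero. By the symmetry of $G$, the function $g$ satisfies
\eqref{threeterm}. We show that a certain coefficient vanishes in every Hecke
translate of $g$.

\subsection*{Modular symbols}
The Steinberg module $\mathrm{St}_r$ is the top reduced homology of the Tits
building of $\bQ^r$. Each basis of $\bQ^r$ gives an apartment class
$[v_1,\dots,v_r]\in\mathrm{St}_r$. This class is alternating, is unchanged by
rescaling the $v_i$, and satisfies
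\[
[v_1,v_2,\dots]=[v_1,v_1+v_2,\dots]+[v_1+v_2,v_2,\dots].
\]
Bykovski\u{\i}'s theorem (\cite{Byk}, \cite[Theorem B]{CP}; for $r=2$ it is
due to Manin) says that $\mathrm{St}_r$ is presented by the classes of the
bases of $\bZ^r$, subject to these three kinds of relations, with rescaling
by $\pm1$.

Identify $\bZ^3$ with the integral linear forms in $x,y,z$, and let
$GL_3(\bQ)$ act on rational functions by substitution. For a basis of
$\bZ^3$, put
\[
G[v_1,v_2,v_3]=\det(v_1,v_2,v_3)\,G(v_1,v_2,v_3).
\]
This respects the relations, so it extends to a homomorphism from
$\mathrm{St}_3$ to the rational functions. It satisfies
$G[\gamma v_1,\gamma v_2,\gamma v_3]=\det(\gamma)\,\gamma G[v_1,v_2,v_3]$ for
$\gamma\in GL_3(\bZ)$. In the same way, $g$ defines $g[v,w]$ for independent
rational forms $v,w$ in $y,z$.

\begin{lem}\label{poles}
For every basis of $\bQ^3$, the function $v_1v_2v_3\,G[v_1,v_2,v_3]$ is a
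polynomial. Moreover, $(x\,G[x,v,w])|_{x=0}=g[v|_{x=0},w|_{x=0}]$.
\end{lem}

\begin{proof}
The building of $\bQ^3$ is a graph, and its edges at the vertex $\bQ x$
correspond to the lines in $\bQ^3/\bQ x$. Restricting a cycle to these edges
defines a homomorphism $\partial:\mathrm{St}_3\to\mathrm{St}_2$. It sends
$[x,v,w]$ to $[v|_{x=0},w|_{x=0}]$, and it kills the apartments that do not
contain $\bQ x$. The identity $(x\,G[\sigma])|_{x=0}=g[\partial\sigma]$ holds
for the classes of integral bases, hence for all $\sigma\in\mathrm{St}_3$.
This proves the formula. It also shows that $G[v_1,v_2,v_3]$ has no pole
along $x=0$ unless some $v_i$ is a multiple of $x$. By equivariance, the same
holds for every rational form in place of $x$. Since $G[\sigma]$ can only
have simple poles along rational planes, the first claim follows.
\end{proof}

For a rational form $u$ in $x,y$, let $t_u$ be the substitution
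$z\mapsto z-u$.

\begin{lem}\label{coefficient}
For every $N\geq1$, the coefficient of $yz^{k-3}$ vanishes in
\[
g_N:=\sum_{b\in\frac1N\bZ/\bZ}t_{by}\,g[y,z+by].
\]
\end{lem}

\begin{proof}
Let $\Gamma=\bZ x+\bZ y$. For a basis $v,w$ of $\Gamma$, put
\[
J[v,w]=\sum_{u\in\frac1N\Gamma/\Gamma}t_u\,G[v,w,z+u].
\]
By equivariance, each term depends only on $u$ modulo $\Gamma$, and
$J[\gamma x,\gamma y]=\det(\gamma)\,\gamma J[x,y]$ for
$\gamma\in GL(\Gamma)$. The relations between apartment classes now show that
$J=J[x,y]$ is symmetric in $x,y$, is odd in each of them, and satisfies
$\Delta J=0$.

By Lemma \ref{poles}, $xyz\,J$ is a homogeneous polynomial of degree $k$. So
the coefficient of $z^{k-3}$ in $J$ is $\alpha(x/y+y/x)$ for a scalar
$\alpha$, and it satisfies \eqref{threeterm}. At $x=y=1$ this reads
$2\alpha=5\alpha$, so $\alpha=0$. Finally, $(xJ)|_{x=0}=Ng_N$ by Lemma
\ref{poles}, and the coefficient of $yz^{k-3}$ in this function is $\alpha$.
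\end{proof}

\subsection*{Periods of modular forms}
We recall the facts we need from \cite[\S1]{KZ} and \cite[\S2]{Zag}; see also
\cite[\S8]{PP}. For a modular form $f$ of weight $k$ and any level, put
$\omega_f=f(\tau)(z+\tau y)^{k-2}d\tau$. Integrals of $\omega_f$ between
cusps are regularized as follows. Let $\Omega_\infty$ be the primitive of
$\omega_f$ that differs from $a_0(f)(z+\tau y)^{k-1}/((k-1)y)$ by a term that
tends to zero at $i\infty$. This normalization is compatible with affine
changes of $\tau$. So it gives a preferred primitive $\Omega_r$ at every cusp
$r$, and one sets $\int_r^s\omega_f=\Omega_r-\Omega_s$. Then:
\begin{enumerate}
\item[(a)] The coefficient of $yz^{k-3}$ in $\int_0^\infty\omega_f$ is
$-(k-2)(2\pi)^{-2}L(f,2)$.
\item[(b)] (Eichler-Shimura, extended to Eisenstein series.) Let $g(y,z)$ be
symmetric and odd in each variable, let $yz\,g$ be a homogeneous polynomial
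of degree $k$, and assume \eqref{threeterm}. Then there is a modular form $f$
of weight $k$ for $SL_2(\bZ)$ such that $g$ is the part of
$\int_0^\infty\omega_f$ that is odd in $y$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{algebra}]
Choose $f$ as in (b), and let $\iota$ be the substitution $y\mapsto-y$. Match
the form $z+ry$ with the cusp $r$, and $y$ with $\infty$. Then integration of
$\omega_f$ is an $SL_2(\bZ)$-equivariant homomorphism on $\mathrm{St}_2$, and
so is its conjugate by $\iota$. The class $[y,z]$ generates $\mathrm{St}_2$
as an $SL_2(\bZ)$-module. Hence (b) implies
\[
g[y,z+by]=\frac12\Bigl(\int_b^\infty\omega_f
-\iota\int_{-b}^\infty\omega_f\Bigr).
\]
It follows that $g_N$ is the odd part of $\int_0^\infty\omega_{f_N}$, where
$f_N(\tau)=\sum_{b\in\frac1N\bZ/\bZ}f(\tau+b)$. By (a) and Lemma
\ref{coefficient}, $L(f_N,2)=0$ for all $N$. The Hecke operators are given by
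\[
T_nf(\tau)=\sum_{aN=n}a^{k-1}N^{-1}f_N(a\tau/N).
\]
So $L(T_nf,2)=0$ for all $n$.

Write $f$ as a linear combination of normalized Hecke eigenforms. Their
sequences of eigenvalues are linearly independent, so $L(h,2)=0$ for each
eigenform $h$ that occurs. But no eigenform has this property. For the
Eisenstein series, $L(h,2)=\zeta(2)\zeta(3-k)\neq0$. For a cusp form, the
functional equation makes $L(h,2)$ a nonzero multiple of $L(h,k-2)$. Here
$k\geq12$, so $k-2>k/2+1$, and $L(h,k-2)$ is an absolutely convergent Euler
product. Hence $f=0$ and $g=0$.
\end{proof}

\section{From linear to algebraic independence}\label{algebraic}

As in \cite{Eb}, we pass to disconnected fibres. Let $E\to B$ be a bundle
over a closed, possibly disconnected manifold. Let $E^{(r)}\to B^r$ be the
fibrewise disjoint union of $\pr_1^*E,\dots,\pr_r^*E$.

\begin{lem}\label{kunneth}
Let $V\subset\sigma^{-n}H^*(BSO(n))$ be a graded subspace on which $\kappa_E$
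is injective. Then every nonzero $p\in\Lambda V$ is nonzero on some
$E^{(r)}$.
\end{lem}

\begin{proof}
We may assume that $p$ is not constant. Let $r$ be the greatest word length
that occurs in $p$. We have $\kappa_{E^{(r)}}(v)=\sum_i\pr_i^*\kappa_E(v)$.
Project $H^*(B^r)$ onto the K\"unneth summand $H^{>0}(B)^{\otimes r}$. This
kills the images of all words of length less than $r$. The word
$v_1\cdots v_r$ goes to
\[
\sum_{\pi\in\Sigma_r}\pm\,
\kappa_E(v_{\pi(1)})\otimes\dots\otimes\kappa_E(v_{\pi(r)}),
\]
with the Koszul signs. Graded symmetrization $\Lambda^rV\to V^{\otimes r}$ is
injective over $\bQ$, and so is $\kappa_E^{\otimes r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $U$ be a graded complement of $\ker\kappa^{n,0}$. Each element of
$\Lambda U$ lies in $\Lambda V$ for a finite-dimensional graded subspace
$V\subset U$. Finitely many bundles over closed manifolds detect all of $V$.
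Applying Lemma \ref{kunneth} to their disjoint union shows that
$\Lambda\kappa^n$ is injective on $\Lambda U$. The subalgebra $\Lambda U$ is
a complement of the ideal generated by $\ker\kappa^{n,0}$. By Theorem
\ref{main1}, this ideal is zero for even $n$ and is generated by the
$\cL_{4d}$ for odd $n$. In the latter case $\Lambda\kappa^n$ kills it, by
Theorem \ref{vanishing}.
\end{proof}

\section{The holomorphic case}\label{holomorphic}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $H_*(BU)=\bQ[\beta_1,\beta_2,\dots]$, where $\beta_d$ comes from
$H_{2d}(BU(1))$. The monomials of length at most $m$ span $H_*(BU(m))$. Let
$A_m^{\bC}$ be spanned by the classes $[E]$ of holomorphic bundles of complex
fibre dimension $m$ over smooth projective varieties. Then
$A_m^{\bC}A_{m'}^{\bC}\subset A_{m+m'}^{\bC}$, and $\beta_d\in A_1^{\bC}$ by
Theorem \ref{surfaces}.

Let $d\geq2$. Let $L$ be an ample line bundle on a product of elliptic
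curves, with first Chern class $t$. For even $d$, take $d-2$ curves and
$E=\bP(L^{-1}\oplus\bC\oplus L)$. For odd $d$, take $d-1$ curves and
$E=\bP(\bC\oplus L)$. By localization, the MMM-class of the $d$-th power sum
of the Chern roots is $(2^d-1)t^{d-2}$ in the first case and $2t^{d-1}$ in
the second. So $[E]$ is a nonzero multiple of $\beta_d$ plus terms of length
$2$. Projecting away elliptic curves shows that $[E]\in A_m^{\bC}$ for
$2\leq m\leq d$.

The induction that proved \eqref{even} now gives $\beta_\lambda\in A_m^{\bC}$
whenever $\ell(\lambda)\leq m\leq|\lambda|$. So every nonzero element of
$\sigma^{-2m}H^*(BU(m))$ is detected over a smooth projective variety. The
proof of Lemma \ref{kunneth} applies to Chern classes without change, and
$E^{(r)}$ is holomorphic if $E$ is. Hence every nonzero polynomial is
detected over a component of some $B^r$, which is again a smooth projective
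variety. For an open base, multiply by $\bC$.
\end{proof}

\end{document}
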